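# Exact Bounds on the CMB Imprint of Pre-inflationary Black Hole Remnants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a universe that starts in a radiation era, produces black hole remnants, and then inflates. For every such history, with fluctuations starting in the radiation-era vacuum, we derive the exact infrared amplitude of the primordial spectrum, a two-sided bound, and a sum rule. For sudden nucleation we obtain the spectrum in closed form. A short matter era can lower the CMB quadrupole by any factor while the power never exceeds 4/3 of the inflationary plateau. The long matter era originally proposed for the remnants produces instead a peak at least 220 times the plateau. On that background we prove, in the Sachs–Wolfe approximation and for any number of e-folds, that either the quadrupole keeps more than 89.9% of its standard value or a higher multipole is enhanced at least elevenfold.

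## I. Introduction

A nearly scale-invariant inflationary spectrum describes the CMB anisotropies over three decades in angular scale. The measured quadrupole, however, lies well below its expected value. This may be cosmic variance, or it may record an epoch that preceded inflation.

A pre-inflationary radiation era is known to remove power from the longest modes [1, 2]. Scardigli, Gruber and Chen [3] added micro black holes, which nucleate from the radiation and leave stable remnants. They argued from WKB and numerical spectra that the ensuing matter era explains the low quadrupole, and does so better than radiation.

Later, Cicoli et al. [4] joined eras by instantaneous transitions and found a loss of large-scale power for both matter and radiation. Chen and Lin [5] showed that the infrared slope is inherited from the initial state, and that it is flat for the adiabatic vacuum of a matter era. Thermal and adiabatic states of a radiation era were examined in Refs. [6, 7]. Sasaki and Suzuki solved the mode equation exactly for dust plus vacuum energy [8], and obtained an exact spectrum for radiation, curvature and vacuum energy [9]. Recent constraints on cutoff spectra are given in Ref. [10].

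These results concern particular backgrounds or asymptotic slopes. They do not control the spectrum of a history in which radiation turns into matter through nucleation, accretion and evaporation. Moreover, Ref. [3] selects its modes by requiring them to vanish at late times. Such a solution is real up to a constant, so it cannot satisfy the canonical normalization. The remnant scenario has a natural quantum state of its own, since in the initial radiation era the modes are exact plane waves.

Here we start from that state and determine when the remnants can suppress the quadrupole. We obtain the infrared coefficient of the spectrum, upper and lower bounds, and the integral of its logarithm, all as quadratures of the Hubble rate. They hold whatever the details of black hole production. We then prove a lower bound on the quadrupole that is independent of the early history. Together these results establish the suppression for a short matter era. For the parameters of Ref. [3], they show that it requires a large excess at higher multipoles. To our knowledge the bounds on the spectrum and on the multipoles are new.

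Our tools come from scattering theory. The relation between the spectrum and a Jost function was used in Refs. [11–13], and the large-$k$ expansion of that function was applied to the quadrupole in Ref. [12]. We also use Marchenko's representation of Jost solutions [14], the trace-formula method of Buslaev and Faddeev [15], and the locality of Weyl functions [16]. The physical origin of the excess is particle creation at a radiation–matter transition, familiar for relic gravitons [17].

Section II sets up the background and the mode equation. Section III treats the primordial spectrum, and Sec. IV the CMB multipoles. We conclude in Sec. V. Two appendices contain the large-$k$ estimates.

We set $\hbar=c=1$. As in Ref. [3], space is flat and the primordial spectrum is that of a massless, minimally coupled field. We omit the slow-roll tilt.

## II. Governing equations

### A. The background

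Let $\eta$ be conformal time and $p(a)=da/d\eta=a^2H$. Our time variable is the conformal time that remains,

$$s(a)=\int_a^\infty \frac{d\tilde a}{p(\tilde a)} .$$

For a mixture of radiation, pressureless black holes and vacuum energy, the Einstein equations give

$$U\equiv\frac1a\frac{d^2a}{d\eta^2}=\frac pa\frac{dp}{da}=\frac{4\pi G}{3}a^2(\rho_m+4\rho_\Lambda)\ \ge 0. \tag{1}$$

This holds whatever energy the holes exchange with the radiation. We call a history *admissible* if:

1. $p$ is continuous, piecewise smooth and nondecreasing, with $p(0)=p_0>0$;
2. $U$ has bounded variation on bounded ranges of $a$;
3. for large $a$, $H^2=H_\Lambda^2+c_3a^{-3}+c_4a^{-4}$ with constant coefficients.

The first condition describes a universe that begins with radiation and obeys Eq. (1). The third says that the remnants eventually become inert.

Let $s_0$ mark the end of the initial stage in which $U=0$, or the big bang if there is no such stage. We set $U=0$ for all $s>s_0$. Condition 3 gives $H_\Lambda as=1+O(a^{-3})$. Hence

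$$q(s)=U(s)-2/s^2$$

is analytic at $s=0$, and is integrable and of bounded variation on $(0,\infty)$.

### B. Scalar field fluctuations

We write the modes as $\phi_k=f/(a\sqrt{2k})$. The radiation-era vacuum is defined by

$$f''=(U-k^2)f,\qquad f=e^{iks}\quad\text{for } s\ge s_0, \tag{2}$$

where a prime denotes $d/ds$.

Let $u(k,s)$ be the solution that behaves as $s^2/3$ at $s=0$. It is entire in $k^2$ [18]. With the Wronskian $[f,u]=fu'-f'u$, we have

$$g(k)\equiv\lim_{s\to0}sf=[f,u]=e^{iks_0}\,(u'-iku)\big|_{s_0}. \tag{3}$$

The late-time spectrum $P=\lim k^3|\phi_k|^2/2\pi^2$ is therefore

$$P(k)=P_0\,|F(k)|^2,\qquad F=-ikg,\qquad P_0=\frac{H_\Lambda^2}{4\pi^2}. \tag{4}$$

In Appendix 1 we show that $g$ has no zeros for $\operatorname{Im}k\ge0$, and that uniformly in this half-plane

$$F(k)=1+\frac{i}{2k}\int_0^\infty q\,ds+O(k^{-2}). \tag{5}$$

Thus $P_0$ is the plateau reached at short wavelengths. A thermal population $n_k$ in the radiation era multiplies $P$ by $1+2n_k$, so it preserves all the lower bounds below.

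### C. Matter and vacuum energy

Whenever remnants and vacuum energy dominate, we choose units with $H_\Lambda=1$ and with $a=1$ when their densities are equal. Then

$$p=p_d(a)\equiv\sqrt{a+a^4},\qquad U=2w,\qquad w=a^2+\frac1{4a}. \tag{6}$$

Acceleration begins at $a=2^{-1/3}$. Extended back to $a=0$, this background has total conformal duration

$$s_\infty=\int_0^\infty\frac{da}{p_d}=\frac{\Gamma(1/6)\Gamma(1/3)}{3\sqrt\pi}\simeq2.8044 .$$

Differentiation gives $w'^2=4w^3-27/16$. So $w$ is the Weierstrass function $\wp(s)$ with invariants $g_2=0$ and $g_3=27/16$, and Eq. (2) is Lamé's equation. Define

$$Y=k^2+w,\qquad R=\sqrt{k^6+27/64},\qquad \theta=R\int_0^s\frac{d\tilde s}{Y}.$$

Using $w''=6w^2$, one finds $2YY''-Y'^2-4(U-k^2)Y^2=4R^2$. This identity says that $\sqrt Y e^{\pm i\theta}$ solve the mode equation. These are the solutions found in Ref. [8]. In particular,

$$u=\sqrt Y\,\frac{\sin\theta}{R}. \tag{7}$$

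## III. The primordial power spectrum

### A. Upper and lower bounds

Consider any admissible history. Writing $f=e^{iks}n$ turns Eq. (2) into the Volterra equation

$$n(k,s)=1+\int_s^{s_0}d\tilde s\;U(\tilde s)\,n(k,\tilde s)\int_0^{\tilde s-s}e^{2ik\tau}d\tau .$$

Its iteration converges for each $s>0$. Since $U\ge0$, every term is the Fourier transform of a positive measure supported in $[0,2(s_0-s)]$. Consequently

$$f(k,s)=f(0,s)\int e^{ikt}\,d\nu_s(t), \tag{8}$$

where $\nu_s$ is a probability measure on $[s,2s_0-s]$.

The solution at $k=0$ is

$$f(0,s)=1+a\int_0^a\Big(1-\frac{p_0}{p(\tilde a)}\Big)\frac{d\tilde a}{\tilde a^2}.$$

Indeed, it gives $a^2\,d(f/a)/d\eta=-p_0$, which is the integrated mode equation, and it has $f=1$, $f'=0$ at $s_0$. Hence $g(0)=1/k_s>0$, where

$$\frac1{k_s}=\frac1{H_\Lambda}\int_0^\infty\Big(1-\frac{p_0}{a^2H}\Big)\frac{da}{a^2}. \tag{9}$$

Now let $s\to0$. The measures $\nu_s$ lie in a fixed compact interval, and their Fourier transforms converge to $g(k)/g(0)$. They therefore converge to a probability measure $\nu$ on $[0,2s_0]$, and

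$$P(k)=P_0\,\frac{k^2}{k_s^2}\,\Big|\int_0^{2s_0}e^{ikt}d\nu(t)\Big|^2 . \tag{10}$$

The modulus of the integral is at most 1. It is at least $\int\cos k(t-s_0)\,d\nu$, and $|t-s_0|\le s_0$. We obtain

$$\boxed{\ \frac{k^2}{k_s^2}\cos^2(ks_0)\ \le\ \frac{P(k)}{P_0}\ \le\ \frac{k^2}{k_s^2}\ } \tag{11}$$

The upper bound holds for all $k$, and the lower bound for $ks_0\le\pi/2$. They coincide as $k\to0$. Thus every admissible history, with or without remnants, suppresses all modes with $k<k_s$.

The lower bound forces the spectrum to keep rising until $k\sim1/s_0$. The height it must reach is set by the dimensionless number

$$m=\frac1{k_ss_0}.$$

Bernstein's inequality [19] states that an entire function $G$ of exponential type $s_0$ obeys $\sup|dG/dk|\le s_0\sup|G|$ on the real axis. We apply it to $G=e^{-iks_0}F$, which is bounded by Eq. (5) and has $|dG/dk|=1/k_s$ at the origin. This gives

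$$\sup_kP(k)\ \ge\ m^2P_0 . \tag{12}$$

The excess also covers a broad band. The function $z\cos z$ is concave on $[0,\pi/2]$, and its square exceeds $0.098$ at $z=1/3$ and at $z=4/3$. So Eq. (11) gives

$$P(k)\ge0.098\,m^2P_0\qquad\text{for}\quad \tfrac13\le ks_0\le\tfrac43 . \tag{13}$$

### B. A sum rule

The function $\ln F$ is analytic in the upper half-plane, and its singularity at $k=0$ is integrable. We integrate it along the real axis and close the contour with a large semicircle, on which Eq. (5) applies. Since $|F|$ is even on the real axis, the real part gives

$$\int_0^\infty\ln|F|^2\,dk=\frac\pi2\int_0^\infty q\,ds .$$

By Eq. (1), $U\,d\eta=dp/a$. An integration by parts yields

$$\int_s^\infty q\,d\tilde s=\frac{p-p_0}{a}+\int_0^a\frac{p-p_0}{\tilde a^2}\,d\tilde a-\frac2s .$$

As $a\to\infty$, the first and last terms add up to $-H_\Lambda a+O(1/a)$. Therefore

$$\boxed{\ \int_0^\infty\ln\frac{P(k)}{P_0}\,dk=\frac\pi2\int_0^\infty\Big(H-\frac{p_0}{a^2}-H_\Lambda\Big)da\ } \tag{14}$$

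Without black holes, $H^2=p_0^2/a^4+H_\Lambda^2$. The integrand on the right is then negative, and the spectrum has a net logarithmic deficit. By Eq. (1), producing matter raises $H(a)$ at fixed $p_0$ and $H_\Lambda$. Remnants therefore *increase* both the infrared amplitude (9) and the integral (14).

### C. Sudden nucleation

Suppose that $U=0$ for $a<a_c$, and that Eq. (6) holds afterwards. Equations (3), (4) and (7) give the spectrum through all three eras:

$$\frac{P(k)}{P_0}=\frac{k^2}{R^2Y}\Big[\big(\tfrac12w'\sin\theta+R\cos\theta\big)^2+k^2Y^2\sin^2\theta\Big]_{a=a_c}. \tag{15}$$

This is a quadratic form in $(\sin\theta,\cos\theta)$, with trace $k^2(2k^4+w^2)/R^2$ and determinant $k^6/R^2$. It oscillates between the eigenvalues

$$E_\pm=\frac{k^2}{R^2}\Big[k^4+\frac{w^2}2\pm\sqrt{\Big(k^4+\frac{w^2}2\Big)^2-k^2R^2}\Big].$$

The upper envelope increases with $w$. It is lowest for $a_c=1/2$, where $w=3/4$ and $w'=0$. This is a matter era lasting $0.46$ e-folds before acceleration begins. With $\xi=4k^2/3$, its spectrum is

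$$\frac{P(k)}{P_0}=\frac{\xi}{1+\xi}\cos^2\theta+\frac{\xi^2}{1-\xi+\xi^2}\sin^2\theta\ \le\ \frac43 . \tag{16}$$

All modes with $\xi<1$ are suppressed.

For general $a_c$, the integral over $a$ in Eq. (14) is

$$\Sigma(a_c)=\int_{a_c}^\infty(H-1)\,da-a_c-a_cH(a_c),\qquad H=\sqrt{1+a^{-3}} .$$

Its derivative is $-(4+a_c^{-3})/2H(a_c)<0$. Subtracting $a^{-3/2}$ from the integrand and using $0\le\sqrt{1+a^3}-1\le a^3/2$, we find

$$\Sigma=a_c^{-1/2}-\gamma_0-r,\qquad 0\le r\le\tfrac7{10}a_c^{5/2},$$

where

$$\gamma_0=\int_0^\infty(1+a^{-3/2}-H)\,da=\frac{3\,\Gamma(5/6)\Gamma(2/3)}{\sqrt\pi}\simeq2.587 .$$

The unique zero of $\Sigma$ is at $1/a_c\simeq6.7$. Thus a net logarithmic deficit occurs if and only if the matter era is shorter than a critical duration of about $1.7$ e-folds.

## IV. The CMB power spectrum

### A. Multipoles and the number of e-folds

Let $\chi$ be the comoving distance to last scattering. In the Sachs–Wolfe approximation, the ratio of $C_\ell$ to its value for the flat spectrum $P_0$ is

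$$Q_\ell=2\ell(\ell+1)\int_0^\infty j_\ell^2(x)\,\frac{P(x/\chi)}{P_0}\,\frac{dx}x . \tag{17}$$

Each extra e-fold of inflation divides $\chi/s_0$ by $e$. Varying $\chi$ therefore covers every duration of inflation.

We shall use the Weber–Schafheitlin integral [20]. With $L=\ell+\frac12$ and $0<\beta<2L+1$,

$$\int_0^\infty j_\ell^2\,x^{1-\beta}dx=\frac{\pi\,\Gamma(\beta)\,\Gamma\!\big(L+\frac{1-\beta}2\big)}{2^{\beta+1}\,\Gamma\!\big(\frac{1+\beta}2\big)^2\,\Gamma\!\big(L+\frac{1+\beta}2\big)} . \tag{18}$$

For $\beta=2$ it shows that the weight in Eq. (17) integrates to one.

By dominated convergence, $Q_2$ is continuous in $\chi$, tends to 1 as $\chi\to0$, and tends to 0 as $\chi\to\infty$. Any admissible history can thus lower the quadrupole by any factor. For the history (16), it does so with $Q_\ell\le4/3$ at every $\ell$. To treat long matter eras we need a lower bound on $Q_2$ when $\chi$ is small.

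### B. A lower bound on the quadrupole

Suppose that Eq. (6) holds for $0<s\le s_c$. The earlier history may be any admissible one. Let $\chi\le s_c$, and consider a transfer function

$$\Delta(k)=k^2\int_{-\chi}^{\chi}h(t)e^{ikt}dt,\qquad h(t)=h(-t)\ge0, \tag{19}$$

with $h$ bounded. Assume $|\Delta|\le C|k|^{-\gamma}e^{\chi|\operatorname{Im}k|}$ at large $|k|$, for some $\gamma>1/2$. The Sachs–Wolfe function $j_2(k\chi)$ is of this form, with $\gamma=1$ and

$$h(t)=\frac\chi{16}\Big(1-\frac{t^2}{\chi^2}\Big)^2 . \tag{20}$$

We first show that $J=\int_0^\infty\Delta^2\,(P_0/P)\,dk$ does not depend on the earlier history.

Let $\tilde u=1/s+k^2s/2+\dots$ be the solution of Lamé's equation that is odd in $s$. On $(0,s_c]$ write

$$f=g\,(\tilde u+Mu).$$

For real $k$, the Wronskians $[\bar f,f]=2ik$ and $[\tilde u,u]=1$ give

$$\operatorname{Im}M=k^3P_0/P,$$

while $\operatorname{Re}M$ is even in $k$. In Appendix 2 we prove that $M$ is analytic for $\operatorname{Im}k\ge0$, and that for large $|k|$ in this half-plane

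$$M=iR+O\big(k^3e^{2iks_c}\big),\qquad R=k^3\Big(1+\frac{27}{64k^6}\Big)^{1/2}. \tag{21}$$

The function $\Delta^2/k^3$ is entire and odd, so

$$J=\frac1{2i}\int_{-\infty}^\infty\frac{\Delta^2M}{k^3}\,dk .$$

We deform the path into a contour $\mathcal C$ that follows the real axis except for a large semicircle above the origin. Above $\mathcal C$, the remainder in Eq. (21) contributes an analytic integrand of order $|k|^{-2\gamma}e^{-2(s_c-\chi)\operatorname{Im}k}$. Its integral vanishes when the contour is closed upward. Hence

$$J=\frac12\int_{\mathcal C}\Delta^2\Big(1+\frac{27}{64k^6}\Big)^{1/2}dk .$$

The binomial series converges uniformly on $\mathcal C$. We also have $\Delta^2=k^4\int(h*h)(t)e^{ikt}dt$, where $*$ denotes convolution. For $n\ge1$, the residue theorem gives

$$\int_{\mathcal C}k^{4-6n}e^{ikt}dk=\begin{cases}2\pi(-1)^n|t|^{6n-5}/(6n-5)!\,,&t<0,\\[2pt] 0,&t>0.\end{cases}$$

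The coefficient $\binom{1/2}{n}$ has sign $(-1)^{n-1}$, so every correction is negative:

$$J=\int_0^\infty\Delta^2dk-\pi\sum_{n\ge1}\Big|\binom{1/2}{n}\Big|\frac{(27/64)^n}{(6n-5)!}\int_0^{2\chi}t^{6n-5}(h*h)(t)\,dt . \tag{22}$$

In particular $J\le\int_0^\infty\Delta^2dk$. The Cauchy–Schwarz inequality then gives

$$\int_0^\infty\Delta^2\,\frac{P}{P_0}\,\frac{dk}k\ \ge\ \frac{\big(\int_0^\infty\Delta^2k^{-1/2}dk\big)^2}{\int_0^\infty\Delta^2dk}. \tag{23}$$

By Eq. (18), $\int j_2^2\,dx=\pi/10$ and $\int j_2^2\,x^{-1/2}dx=20\sqrt\pi/231$. We conclude that

$$\boxed{\ Q_2\ \ge\ \frac{16000}{17787}>0.899\qquad\text{whenever }\chi\le s_c\ } \tag{24}$$

No admissible history before $s_c$ can lower the quadrupole further.

Inequality (23) also accommodates a late integrated Sachs–Wolfe term. Take $\Delta=\frac13j_2(k\chi)-2\int_0^\chi b(r)j_2(kr)\,dr$, where the bounded function $b\ge0$ is the decay rate of the normalized potential. By Eq. (20), $h\ge0$ provided that $6\int_0^\chi rb\,dr\le\chi$. The constant replacing (24) then depends on $b$.

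### C. The remnant scenario

In Ref. [3], $a\propto t^{1/2}$ until nucleation at $a=10^{3/2}$, and matter equals vacuum energy at $a=2^{1/3}10^{7/2}$. In our units this means $a_c\simeq1/126$, and their radiation density corresponds to $p_0^2=a_c/10$. We need only the weaker assumptions

$$a_c\le\tfrac1{125},\qquad p_0\le p_d(a_c),\qquad p\ge p_d\ \ \text{for } a\ge a_c,\qquad s_0\le s_\infty . \tag{25}$$

The third allows for residual radiation. The fourth holds if nucleation takes less conformal time than $\int_0^{a_c}da/p_d$, which is about two Hubble times. In Ref. [3] it takes a few Planck times at an age of about $10^3$.

Under these assumptions $p_0/p\le\sqrt{a_c/a}$ for $a\ge a_c$. Equation (9) then gives $1/k_s\ge1/(3a_c)$, and so

$$m^2\ge(3a_cs_\infty)^{-2}>220 . \tag{26}$$

By Eqs. (12) and (13), the spectrum rises above $220P_0$, and it exceeds $21P_0$ over two octaves in $k$. We now follow the multipoles through all values of $y=\chi/s_0$.

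**Small $y$.** Let $y\le0.93$. In this range only, we neglect residual radiation and take $p=p_d$ for $a\ge a_c$, as is done in the mode equation of Ref. [3]. Then

$$s_c\ge s_\infty-2\sqrt{a_c}>0.93\,s_\infty\ge\chi ,$$

and Eq. (24) applies.

**Intermediate $y$.** Equation (11) gives

$$Q_2\ge\frac{12m^2}{y^2}I(y),\qquad I(y)=\int_0^{\pi y/2}x\cos^2(x/y)\,j_2^2(x)\,dx ,$$

and $I$ increases with $y$. Inserting $\cos z\ge1-z^2/2$ into Eqs. (19) and (20) shows that $j_2(x)\ge(x^2/15)(1-x^2/14)$. For $y\le2$ it follows that

$$I\ge\int_0^{\sqrt2y}\frac{x^5}{225}\Big(1-\frac{x^2}7\Big)\Big(1-\frac{x^2}{2y^2}\Big)^2dx=\frac{2y^6}{3375}\Big(1-\frac{y^2}7\Big). \tag{27}$$

For $y\ge4$,

$$I\ge\int_0^{\sqrt{14}}\frac{x^5}{225}\Big(1-\frac{x^2}{14}\Big)^2\Big(1-\frac{x^2}{y^2}\Big)dx=\frac{686}{3375}\Big(1-\frac7{y^2}\Big). \tag{28}$$

We use $m^2>220$ on three intervals:

- On $[0.93,2]$, the bound on $Q_2$ from Eq. (27) increases with $y$ and starts above $1.02$.
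- On $[2,4]$, the inequality $I(y)\ge I(2)>0.016$ gives $Q_2>2.6$.
- On $[4,23]$, the bound from Eq. (28) decreases with $y$ and ends above $1$.

**Large $y$.** Let $y\ge23$ and $\ell=\lfloor y/2\rfloor$. Then $L\ge11.5$, and $\lambda=L/y$ lies in $[0.478,0.522]$. Regard the weight in Eq. (17) as a probability distribution for $z=x/y=ks_0$. Equation (18) with $\beta=1$ and $\beta=3$ gives

$$\langle z\rangle\le\frac{\pi\lambda}2,\qquad \langle z^{-1}\rangle=\frac{\pi}{4\lambda}\,\frac{L^2-1/4}{L^2-1}\le\frac{1.006\,\pi}{4\lambda}.$$

The function $5-3z-4/(3z)$ never exceeds 1, and it is negative outside $[1/3,4/3]$. That interval therefore has probability at least

$$5-\frac{3\pi\lambda}2-\frac{1.006\,\pi}{3\lambda}>0.52 .$$

The last step follows by concavity from the two endpoint values of $\lambda$. Equation (13) now gives $Q_\ell\ge0.52\times0.098\,m^2>11$.

Collecting the three ranges,

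$$\boxed{\begin{array}{ll} y\le0.93: & Q_2>0.899,\\[2pt] 0.93\le y\le23:\quad & Q_2>1,\\[2pt] y\ge23: & Q_{\lfloor y/2\rfloor}>11.\end{array}} \tag{29}$$

Whatever the number of e-folds, a quadrupole below $0.899$ of its standard value is accompanied by an excess of more than a factor 11 at some $\ell\ge11$.

## V. Conclusions and Outlook

We have replaced the approximate spectrum of the remnant scenario by exact statements. Equations (9)–(14) hold for every admissible history of nucleation, accretion and evaporation. They show that the infrared cutoff is inherited from the radiation era, and that the remnants add power to it.

The outcome depends on the length of the matter era. For sudden nucleation a net logarithmic deficit survives up to about $1.7$ e-folds. Equation (16) gives a history in which the quadrupole can be lowered at will, with an overshoot of at most one third. The matter era of Ref. [3] lasts $4.6$ e-folds, and Eq. (29) shows that it cannot account for the low quadrupole without a large excess on smaller scales.

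These conclusions have three limitations.

First, the lower bounds assume a vacuum or thermal state in the radiation era. A suitably squeezed state can evade them. For instance, the mode $\sqrt{Y/2R}\,e^{i\theta}/a$ gives the monotonic spectrum $P_0k^3/R$, the dust analogue of the result of Ref. [9]. A model using that state would need a mechanism to prepare it.

Second, the first line of Eq. (29) neglects radiation after nucleation. The other two lines, and the bounds on the peak, allow for it.

Third, the constants for $Q_\ell$ refer to the Sachs–Wolfe term of a massless field. We have not included scalar metric perturbations or compared with a CMB likelihood. The closed form (15), at short matter eras, is the natural starting point for such a comparison.

## Appendix 1

Here we prove the properties of $g$ and $F$ stated in Sec. II B.

For real $k\ne0$, the numbers $u(s_0)$ and $u'(s_0)$ are real and cannot both vanish, so $g\ne0$ by Eq. (3). At $k=0$, the explicit solution of Sec. III A gives $g>0$. If $g$ vanished with $\operatorname{Im}k>0$, then $f\propto u$ would decay at both ends of the half-line, and

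$$k^2\int_0^\infty|f|^2ds=\int_0^\infty\big(|f'|^2+U|f|^2\big)ds>0 .$$

This would make $k$ real, a contradiction.

For the large-$k$ limit, introduce the de Sitter solutions

$$f_0=e^{ix}\Big(1+\frac ix\Big),\qquad u_0=\frac1{k^2}\Big(\frac{\sin x}x-\cos x\Big),\qquad x=ks .$$

The Wronskian $[f_0,u]$ has derivative $qf_0u$. It equals $i/k$ at $s=0$ and tends to $g$ at infinity. Hence

$$F=1-ik\int_0^\infty qf_0u\,ds .$$

For integrable $q$, the regular solution obeys the standard estimate [18]

$$|u-u_0|\le C\,\frac{s^2e^{s|\operatorname{Im}k|}}{(1+|k|s)^2}\int_0^s\frac{\tilde s\,|q(\tilde s)|}{1+|k|\tilde s}\,d\tilde s .$$

The last integral is $O(1/|k|)$, and $|f_0|\le e^{-s\operatorname{Im}k}(1+|k|s)/(|k|s)$. Replacing $u$ by $u_0$ therefore changes $F$ by $O(k^{-2})$. Next,

$$2k^2f_0u_0=-1-\frac{d\Xi}{dx},\qquad \Xi(x)=\frac{e^{2ix}-1}x+\frac{e^{2ix}}{2i}.$$

The function $\Xi$ is bounded for $\operatorname{Im}x\ge0$, and $q$ has bounded variation. An integration by parts shows that the term containing $\Xi$ contributes $O(k^{-2})$ to $F$. The remaining term gives Eq. (5).

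## Appendix 2

Here we prove Eq. (21).

The potential $2\wp(s)$ is even, and the Frobenius exponents $-1$ and $2$ differ by an odd integer. The odd solution $\tilde u$ therefore has no logarithm and is entire in $k^2$. By Appendix 1, $M=-[f,\tilde u]/g$ is analytic for $\operatorname{Im}k\ge0$.

Hermite's solution of Lamé's equation [21] is

$$\psi(s)=\frac{\sigma(s+\alpha)}{\sigma(s)\sigma(\alpha)}\,e^{-\zeta(\alpha)s},\qquad\wp(\alpha)=-k^2,$$

where $\sigma$ and $\zeta$ are the Weierstrass functions. For large $|k|$ we choose the root $\alpha=i/k+O(k^{-7})$. Then $\wp'(\alpha)=-2iR$ and $\zeta(\alpha)=-ik+O(k^{-5})$.

Expanding at $s=0$ gives

$$\psi=\frac1s+\frac{k^2s}2+\frac{iRs^2}3+O(s^3),$$

so $\psi=\tilde u+iRu$. It follows that

$$M-iR=-[f,\psi]/g .$$

We evaluate this Wronskian at $s_c$. Since $s_c$ is smaller than the real period $s_\infty$, we have $\sigma(s_c)\ne0$. Therefore $\psi=O(ke^{iks_c})$ and $\psi'=O(k^2e^{iks_c})$.

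Equation (8) gives $|f(k,s)|\le f(0,s)e^{-s\operatorname{Im}k}$. Together with

$$f'=ike^{iks}-\int_s^{s_0}\cos k(\tilde s-s)\,Uf\,d\tilde s ,$$

this yields $f=O(e^{iks_c})$ and $f'=O(ke^{iks_c})$. Finally, $1/g=O(k)$ by Eq. (5). Multiplying these estimates proves Eq. (21).
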